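# Birkhoff–James orthogonality determines every C\*-algebra among all Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complex Banach space with the same Birkhoff–James orthogonality relation as a C\*-algebra is linearly isometric to that algebra. The bijection identifying the two relations is not assumed to be linear, homogeneous or continuous, and we describe all such bijections. We also determine the linear strong Birkhoff–James isomorphisms between arbitrary C\*-algebras, settling the non-unital case left open by Kuzma, Stefanović and Tanaka.

## 1. Introduction

All spaces are complex and nonzero. Write $x\perp y$ if $\|x+\lambda y\|\ge\|x\|$ for all $\lambda\in\mathbb C$. A *BJ isomorphism* is a bijection $T$ such that $x\perp y\iff Tx\perp Ty$. In a C\*-algebra $A$, write $x\perp^s y$ if $\|x+yz\|\ge\|x\|$ for all $z\in A$ [3]. *Strong BJ isomorphisms* are defined in the same way, using $\perp^s$.

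### Previous results

A *linear* map preserving $\perp$ in one direction is a scalar multiple of an isometry (Koldobsky [10], Blanco–Turnšek [4]). Nonlinear rigidity is known for smooth spaces of dimension at least three [1, 4, 8], but no C\*-algebra other than $\mathbb C$ is smooth. For C\*-algebras the following was known.

- Tanaka classified commutative C\*-algebras by $\perp$ and showed that $\perp$ detects commutativity [15, 16]. He also recovered the spectrum and primitive spectrum, with classification results for special algebras [17].
- Kuzma and Singla classified finite-dimensional C\*-algebras among C\*-algebras [11]. Kuzma and Stefanović described their BJ isomorphisms [12].
- Guterman, Kuzma, Singla and Zhilina recognized $\ell_\infty^n$ among normed spaces [7].
- The relation $\perp^s$ classifies commutative C\*-algebras and compact C\*-algebras (see [2, 13]). Kuzma, Stefanović and Tanaka [13] determined the linear strong BJ isomorphisms of unital algebras and of compact algebras, and left the general case open.

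### New results

**Theorem A.** *Let $A$ be a C\*-algebra and $X$ a Banach space. If there is a BJ isomorphism $A\to X$, then $X$ is linearly isometric to $A$. In particular, two C\*-algebras are BJ isomorphic if and only if they are Jordan \*-isomorphic.*

To describe the maps, write $x\approx y$ if, for every irreducible representation $(\pi,H_\pi)$ of $A$,

- $\pi(y)\in(0,\infty)\,\pi(x)$, and
- $\|\pi(x)\xi\|=\|x\|\iff\|\pi(y)\xi\|=\|y\|$ for all unit vectors $\xi\in H_\pi$.

**Theorem B.** *Let $\dim A\ge3$. A bijection $T:A\to X$ is a BJ isomorphism if and only if there are a linear or conjugate-linear surjective isometry $L:A\to X$ and a function $\gamma:A\to\mathbb T$ such that*
$$L^{-1}(Tx)\approx\gamma(x)x\qquad(x\in A).$$
*If $A$ is prime, for example simple or a von Neumann factor, this says that $Tx$ is a nonzero scalar multiple of $Lx$ for every $x$.*

**Theorem C.** *The linear strong BJ isomorphisms between arbitrary C\*-algebras $A$ and $B$ are exactly the maps $x\mapsto c\,u\Psi(x)$, where $c>0$, $u$ is a unitary multiplier of $B$, and $\Psi$ is a \*-isomorphism.*

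Let $A_2$ be the intersection of the kernels of the irreducible representations of dimension different from $2$. It is the largest ideal of $A$ whose irreducible representations are all two-dimensional.

**Theorem D.** *Jordan \*-isomorphic C\*-algebras are strongly BJ isomorphic. Conversely, if $A$ and $B$ are strongly BJ isomorphic, then $A/A_2$ and $B/B_2$ are Jordan \*-isomorphic. If moreover $A_2=0$, then $A$ and $B$ are Jordan \*-isomorphic.*

We do not decide whether the hypothesis $A_2=0$ can be dropped from the last sentence.

The proof of Theorem A starts from Tanaka's idea of recovering maximal faces from orthogonality [15]. Since $X$ is arbitrary, we must first show that these faces have unique supporting functionals (§4). We then linearize $T$ on $2\times2$ corners (§5), glue the corners, and identify the resulting space with $A$ (§6).

## 2. Banach space preliminaries

Put $R(x)=\{y:x\perp y\}$. For $x\neq0$ put $N(x)=\{f:\|f\|=1,\ f(x)=\|x\|\}$. For a set $\Phi$ of functionals put $Z(\Phi)=\bigcup_{f\in\Phi}\ker f$. By Hahn–Banach, $R(x)=Z(N(x))$. We write $\operatorname{sgn}z=z/|z|$.

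A norm-one functional $f$ *norms* $x$ if $|f(x)|=\|x\|$. Since $\operatorname{dist}(x,\ker f)=|f(x)|$,
$$f\text{ norms }x\iff\ker f\subset R(x).\tag{1}$$
So if $R(z)\subset R(x)$, every functional norming $z$ norms $x$.

Call a nonempty set $\mathcal F$ of nonzero vectors *directed* if for all $x,y\in\mathcal F$ there is $z\in\mathcal F$ with $R(z)\subset R(x)\cap R(y)$. Put $R(\mathcal F)=\bigcap_{x\in\mathcal F}R(x)$. A BJ isomorphism $T$ fixes $0$, preserves directed sets, and satisfies $T(R(\mathcal F))=R(T\mathcal F)$.

**Lemma 1.** *If $\mathcal F$ is directed, then $R(\mathcal F)=Z(\Phi)$ for a nonempty weak\*-compact convex set $\Phi$ of norm-one functionals, each norming every member of $\mathcal F$. Every nonempty convex subset $\mathcal F$ of the unit sphere is directed, and one may then take $\Phi=\bigcap_{x\in\mathcal F}N(x)$.*

*Proof.* If the sets $N(x)$ are directed downwards, compactness of the sets $N(x)\cap\{f:f(y)=0\}$ gives $R(\mathcal F)=Z(\bigcap N(x))$. This covers the convex case, where $N(\frac{x+y}2)=N(x)\cap N(y)$.

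In general, the compact sets $\mathbb TN(x)$ are directed downwards by (1). Choose $f_0$ in their intersection, and rescale the members of $\mathcal F$ so that $f_0(x)=\|x\|=1$. Suppose $R(z)\subset R(x)$ and $f\in N(z)$. Then $(f+f_0)/2$ norms $z$, hence $x$, which forces $f(x)=1$. So the sets $N(x)$ are now directed downwards. ∎

**Lemma 2.** *Let $x,y\ne0$ both be normed by both $f$ and $g$. Then $f(x)/g(x)=f(y)/g(y)$ if and only if some $z\neq0$ normed by both $f$ and $g$ satisfies $R(z)\subset R(x)\cap R(y)$.*

*Proof.* If the ratios agree, rescale so that $f(x)=f(y)=1$ and take $z=(x+y)/2$. Conversely, put $\lambda=f(z)/g(z)$. The functional $(f+\lambda g)/2$ norms $z$, hence $x$ and $y$. So both ratios equal $\lambda$. ∎

We also use the known fact that BJ isomorphisms preserve finite dimension. Indeed, each $R(x)$ contains a hyperplane. In finite dimensions the smooth points are dense, so their norming functionals separate points. Hence the dimension is the least number of sets $R(x)$ with intersection $\{0\}$, and in infinite dimensions no finite number suffices.

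## 3. C\*-algebra preliminaries

Choose one irreducible representation of $A$ from each equivalence class, and regard
$$A\subset M:=\prod_\pi B(H_\pi)\subset B(H),\qquad H=\bigoplus_\pi H_\pi .$$
The spaces $H_\pi$ are called *blocks*. We use Kadison's transitivity theorem in the following form.

**(K)** *If $e\in M$ is a finite-rank projection and $m\in eMe$, there is $x\in A$ with $xe=ex=m$ and $\|x\|=\|m\|$. If $m\ge0$, we may take $x\geq0$.*

Indeed, by [6, 2.8.3], the C\*-algebra $\{x\in A:xe=ex\}$ maps onto $eMe$, and surjective \*-homomorphisms admit such lifts.

An *elementary functional* is one of the form $f_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$, where $\xi,\eta$ are unit vectors in one block. Its *class* is $\mathbb Tf_{\xi,\eta}$. By the polar decomposition of functionals, every extreme point of the dual unit ball is elementary. In particular, $N(x)$ is the weak\*-closed convex hull of the elementary functionals it contains.

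**Lemma 3.** *Let $p,q\in M$ be finite-rank projections, and let $m\in pMq$ have norm one. Then $\mathcal F=\{x\in A:\|x\|=1,\ pxq=m\}$ is nonempty and convex, and*
$$R(\mathcal F)=\{z\in A:m\perp pzq\}.$$

*Proof.* The set is nonempty by (K). Convexity and the inclusion $\supset$ hold because compression is contractive.

Let $f=f_{\xi,\eta}$ be an extreme point of the face $\Phi=\bigcap_{x\in\mathcal F}N(x)$. Apply (K) to $m$, with $e\ge p,q$ fixing $\xi$ and $\eta$. The resulting $x$ lies in $\mathcal F$, so $\langle m\xi,\eta\rangle=f(x)=1$. Hence $q\xi=\xi$ and $p\eta=\eta$, and therefore $|f(z)|\le\|pzq\|$ for all $z$. By Krein–Milman this inequality holds for every $f\in\Phi$.

If $z\in R(\mathcal F)$, choose $f\in\Phi$ with $f(z)=0$. For $x\in\mathcal F$ we get $1=f(x+\lambda z)\le\|m+\lambda pzq\|$. ∎

Call $f_j=f_{\xi_j,\eta_j}$ $(j\le n)$ an *orthogonal family* if both $(\xi_j)$ and $(\eta_j)$ are orthonormal. Call $z$ *diagonal* for this family if $\langle z\xi_i,\eta_j\rangle=0$ for $i\ne j$. For $\lambda\in\mathbb T^n$ put
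$$\mathcal F_\lambda=\{x\in A:\|x\|=1,\ f_j(x)=\lambda_j\text{ for all }j\}.$$
Its members satisfy $x\xi_j=\lambda_j\eta_j$, so they are diagonal and $\mathcal F_\lambda$ is a set as in Lemma 3. Computing orthogonality in $\ell_\infty^n$ gives, for diagonal $z$,
$$z\in R(\mathcal F_\lambda)\iff0\in\operatorname{conv}\{\bar\lambda_jf_j(z):j\le n\}.\tag{2}$$
In particular, $\mathcal F_f=\{x:\|x\|=f(x)=1\}$ satisfies $R(\mathcal F_f)=\ker f$ for elementary $f$.

The next lemma turns information about eigenspaces into norm approximation.

**Lemma 4.** *Let $\sigma:A\to B(K)$ be a representation and $Y\subset B(K)$ a norm-closed subspace. Suppose that for each positive $a\in A$ of norm one there is $h\in Y$ with $0\le h\le1$, $h=1$ on $\ker(1-\sigma(a))$, and $h=0$ on $\ker\sigma(a)$. Then $\sigma(A)\subset Y$.*

*Proof.* Fix such an $a$ and $n\ge1$. Apply the hypothesis to $u_j(a)$ for $1\le j\le n$, where $u_j(t)=\min\{1,\max\{0,nt-j+1\}\}$. We obtain $h_j\in Y$ with
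$$\chi_{[j/n,1]}(\sigma(a))\le h_j\le\chi_{((j-1)/n,1]}(\sigma(a)).$$
Summing gives $\|\sigma(a)-\frac1n\sum_jh_j\|\le\frac1n$. ∎

## 4. Phases and hyperplanes

In §§4–6, $T:A\to X$ is a BJ isomorphism. For each elementary $f$, fix a set $\Phi_f\subset X^*$ given by Lemma 1 for the directed set $T\mathcal F_f$. Thus $T(\ker f)=Z(\Phi_f)$.

**Lemma 5.** *For $k\in\Phi_f$ and $x\in A$, the functional $f$ norms $x$ if and only if $k$ norms $Tx$. In that case all members of $\Phi_f$ agree at $Tx$.*

*Proof.* Assume $x\ne0$. If $f$ norms $x$, a multiple $\lambda x$ lies in $\mathcal F_f$. Since $R(Tx)=R(T(\lambda x))$, the functional $k$ norms $Tx$ by (1). The set $\Phi_f(Tx)$ is then a convex subset of a circle, hence a point.

For the converse, let $\mathcal G=\{y\in X:k(y)=\|y\|=1\}$. This set is convex and contains a multiple of each member of $T\mathcal F_f$. By Lemma 1, some $g$ norms all members of the directed set $T^{-1}\mathcal G$. Then
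$$\ker g\subset R(T^{-1}\mathcal G)\subset R(\mathcal F_f)=\ker f,$$
so $g\in\mathbb Tf$. If $k$ norms $Tx$, a multiple of $Tx$ lies in $\mathcal G$, and (1) shows that $f$ norms $x$. ∎

**Lemma 6.** *Let $f_1,f_2,f_3$ be an orthogonal family. There are $\kappa\in\mathbb T$ and $\varepsilon=\pm1$ such that*
$$\operatorname{sgn}\frac{k_1(Tx)}{k_2(Tx)}=\kappa\left(\operatorname{sgn}\frac{f_1(x)}{f_2(x)}\right)^{\varepsilon}$$
*for all $k_j\in\Phi_{f_j}$ and all $x$ that are diagonal for $f_1,f_2$ and satisfy $f_1(x)f_2(x)\neq0$.*

*Proof.* Choose $k_j\in\Phi_{f_j}$. By (K) and Lemmas 2 and 5, there are injections $\varphi_{ij}:\mathbb T\to\mathbb T$ $(i<j)$ such that
$$k_i(Tx)/k_j(Tx)=\varphi_{ij}\big(f_i(x)/f_j(x)\big)$$
whenever $x\neq0$ is normed by $f_i$ and $f_j$. They do not depend on the choice of the $k_j$.

Using elements normed by all three functionals, we get $\varphi_{12}(\lambda)\varphi_{23}(\mu)=\varphi_{13}(\lambda\mu)$. Multiply the sets $\Phi_{f_j}$ by unimodular constants so that $\varphi_{12}(1)=\varphi_{23}(1)=1$. This only affects $\kappa$. The three maps then equal a single injective homomorphism $\varphi$.

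Let $n\in\{2,3\}$, $\lambda\in\mathbb T^n$ and $x\in\mathcal F_\lambda$. The numbers $\overline{\varphi(\lambda_j)}k_j(Tx)$ $(j\le n)$ coincide, so every convex combination of the functionals $\overline{\varphi(\lambda_j)}k_j$ norms $Tx$. By (2), for $z$ diagonal for $f_1,\dots,f_n$,
$$0\in\operatorname{conv}\{\overline{\varphi(\lambda_j)}k_j(Tz)\}_{j\le n}\ \Longrightarrow\ 0\in\operatorname{conv}\{\bar\lambda_jf_j(z)\}_{j\le n}.\tag{3}$$

Take $z\in\mathcal F_{(1,1,1)}$ and $\lambda=(1,\mu,\bar\mu)$. Then (3) says that $\operatorname{Re}\varphi(\mu)\le0$ implies $\operatorname{Re}\mu\le0$. So $\varphi$ maps the open right half-circle into itself. If $\mu,\dots,\mu^r$ lie in that half-circle, so do $\varphi(\mu),\dots,\varphi(\mu)^r$, whence $|\arg\varphi(\mu)|<\pi/(2r)$. Thus $\varphi$ is continuous. Being injective, it has the form $\varphi(\mu)=\mu^\varepsilon$ with $\varepsilon=\pm1$.

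Now let $x$ be as in the statement. Then $k_1(Tx)k_2(Tx)\ne0$. Choose $\mu$ with $\varphi(\mu)=-\operatorname{sgn}(k_1(Tx)/k_2(Tx))$. Applying (3) with $\lambda=(\mu,1)$ gives $\mu=-\operatorname{sgn}(f_1(x)/f_2(x))$, which is the assertion. ∎

If $\dim A\geq3$, any two elementary functionals from different blocks belong to an orthogonal family of three. Every element of $A$ is diagonal for such a pair.

**Proposition 7.** *Each $\Phi_f$ is a singleton.*

*Proof.* Write $f=f_{\xi,\eta}$.

**Case 1: $\dim A\ge3$ and $A\not\cong M_2,M_3$.** We first find $x_0\in\mathcal F_f$ with the following property: each $x\in A$ is diagonal for a pair $f,g$, where $g$ norms $x_0$ and the pair extends to an orthogonal family of three.

If there is a second block, take any $g$ in it and use (K) to choose $x_0$. Otherwise $\dim H\ge4$. By (K), choose $x_0\in\mathcal F_f$ isometric on a four-dimensional subspace $H_0\ni\xi$. Given $x$, choose a unit vector $\zeta\in H_0$ orthogonal to $\xi$, $x^*\eta$ and $x_0^*x\xi$. Then $g=f_{\zeta,x_0\zeta}$ works.

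Suppose $\|Tx-Tx_0\|<\|Tx_0\|$. Then $Tx_0\not\perp Tx$, so $x_0\not\perp x$, and hence $f(x)g(x)\ne0$. By Lemma 6, any $k,\tilde k\in\Phi_f$ satisfy $k(Tx)/\tilde k(Tx)>0$. Thus $k/\tilde k$ is positive on an open ball of $X$, so $k$ and $\tilde k$ are linearly dependent. They agree at $Tx_0$, so they are equal.

**Case 2: $A=M_n$ with $n\in\{2,3\}$.** Then $\dim X=n^2$. A *pencil* is the set of elementary functionals obtained by fixing one of the two vectors and letting the other vary in a two-dimensional subspace.

Fix a pencil $\mathcal P$. The corresponding rank-one matrices span a two-dimensional space $W$, which is an intersection of $n^2-2$ kernels of elementary functionals. The image of each such kernel contains a hyperplane. So $T(W)$ contains a two-dimensional subspace $\Pi$. Each nonzero element of $W$ has rank one. By Lemma 5, each nonzero $y\in\Pi$ is therefore normed by $\Phi_g$ for exactly one class $\mathbb Tg$, and $g\in\mathcal P$.

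Call a class *good* if it arises in this way from a smooth point of $\Pi$. For a good class, $\Phi_g|_\Pi$ is a single norm-one functional, and different good classes give non-proportional functionals. There are infinitely many good classes. Otherwise, by density of smooth points, their disjoint closed norming sets would cover the connected set $\Pi\setminus\{0\}$. A single functional would then norm all of $\Pi$, which is impossible.

Take three good classes. Let $\Psi_0,\Psi_1,\Psi_2$ be nonzero scalar multiples of the corresponding sets $\Phi_g$, chosen so that their restrictions $l_0,l_1,l_2$ to $\Pi$ sum to zero. Any two of the sets $Z(\Psi_i)$ have intersection
$$Y_{\mathcal P}:=T\Big(\bigcap_{g\in\mathcal P}\ker g\Big).$$
Let $y\in X$, $a\in\Psi_0(y)$ and $b\in\Psi_1(y)$. Choose $w\in\Pi$ with $l_0(w)=a$ and $l_1(w)=b$. Then $y-w\in Y_{\mathcal P}\subset Z(\Psi_2)$, so $-a-b\in\Psi_2(y)$. By the symmetric argument, $a+b-\tilde b\in\Psi_0(y)$ for every $\tilde b\in\Psi_1(y)$. The bounded set $\Psi_0(y)$ is thus invariant under translation by $b-\tilde b$, so $b=\tilde b$.

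It follows that $\Psi_1$ is a singleton $\{k_1\}$, and likewise $\Psi_0=\{k_0\}$. So $Y_{\mathcal P}$ is a subspace of codimension two. If $g\in\mathcal P$ belongs to another class and $k\in\Phi_g$, then $\ker k\cap\ker k_0\subset Y_{\mathcal P}$, and equality holds by codimension. Hence $\Phi_g$ annihilates $Y_{\mathcal P}$ for all $g\in\mathcal P$.

Now $f$ lies in two different pencils, so $\Phi_f$ annihilates two different subspaces of codimension two. It is therefore a convex subset of the unit circle of a one-dimensional space, hence a point.

**Case 3: $\dim A\le2$.** There are exactly $\dim X$ classes. Every smooth point of $X$ is normed by some $\Phi_g$, which must then be a singleton. The norming functionals of smooth points separate points, so every class occurs. ∎

Write $\Phi_f=\{f'\}$. We are free to multiply each $f'$ by a unimodular constant. We have
$$f(x)=0\iff f'(Tx)=0,\qquad f\text{ norms }x\iff f'\text{ norms }Tx.\tag{4}$$
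Consequently
$$\|y\|=\max_f|f'(y)|\qquad(y\in X).\tag{5}$$
Also, $f\mapsto f'$ preserves linear dependence in both directions, because $f\in\operatorname{span}(f_1,\dots,f_r)$ means $\bigcap_i\ker f_i\subset\ker f$.

If $\dim A\le2$, then (5) already shows that $X$ is isometric to $A$. **In §§5–6 we assume $\dim A\ge3$.**

## 5. Two-by-two corners

A *corner* is a space $E=pMq$, where $p,q$ are rank-two projections in one block. Its elementary functionals are the $f_{\xi,\eta}$ with $q\xi=\xi$ and $p\eta=\eta$. Put $Qx=pxq$.

Let $V\subset X^*$ be the four-dimensional span of the corresponding functionals $f'$. Let $Q':X\to V^*$ be the evaluation map, which is a surjective contraction.

**Proposition 8.** *There is a linear or conjugate-linear surjective isometry $\Lambda:E\to V^*$ such that $Q'Tx\in\mathbb C^\times\Lambda(Qx)$ for all $x\in A$.*

*Proof.* The first two steps are classical projective geometry of a ruled quadric.

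*Step 1: coordinates.* Identify $E$ isometrically with $M_2$. For $s,t\in\mathbb P=\mathbb C\cup\{\infty\}$ put
$$F_{s,t}(m)=(1,s)\,m\,(1,t)^{\mathsf T},$$
where $(1,\infty)$ means $(0,1)$. Up to scalars, these are the elementary functionals of $E$. So $F'_{s,t}\in V$ is defined up to a scalar.

Any four of $F_{0,0},F_{0,\infty},F_{\infty,0},F_{\infty,\infty},F_{1,1}$ are independent, and the same holds for their primes. We can therefore identify $V^*$, as a vector space, with the $2\times2$ matrices in such a way that $F'_{s,t}\propto F_{s,t}$ for these five pairs. The same then holds for all $s,t\in\{0,1,\infty\}$. For example,
$$\mathbb CF_{1,0}=\operatorname{span}(F_{0,0},F_{\infty,0})\cap\operatorname{span}(F_{1,1},F_{0,\infty},F_{\infty,\infty}).$$

Put $P_s=\operatorname{span}_tF_{s,t}$ and $P^t=\operatorname{span}_sF_{s,t}$. For each $s$, the two-dimensional space $\operatorname{span}_tF'_{s,t}$ meets $P^0$, $P^1$ and $P^\infty$ nontrivially. Such a space equals $P_{\alpha(s)}$ for some $\alpha(s)$. Indeed, if the span of $a\otimes e_1$ and $b\otimes e_2$ contains a nonzero tensor $c\otimes(e_1+e_2)$, then $a$ and $b$ are proportional. Arguing in the same way with $t$, we get
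$$F'_{s,t}\propto F_{\alpha(s),\beta(t)},$$
where $\alpha,\beta$ are injections of $\mathbb P$ fixing $0,1,\infty$.

The kernels of the $F_{s,0}$ cover $E$. By (4), the kernels of the $F_{\alpha(s),0}$ cover $V^*$. So $\alpha$ is onto, and likewise $\beta$.

*Step 2: a field automorphism.* Put $\Gamma(m)=\{(s,t):F_{s,t}(m)=0\}$. This set determines $m$ up to a nonzero scalar. If $m$ is invertible, it is the graph of a Möbius map, and every Möbius map arises. If $m$ is singular, it is not a graph. By (4),
$$\Gamma(Q'Tx)=(\alpha\times\beta)\,\Gamma(Qx).$$
Hence $\beta\mu\alpha^{-1}$ is Möbius for every Möbius map $\mu$.

Taking $\mu=\mathrm{id}$ gives $\beta=\alpha$, since $\beta\alpha^{-1}$ fixes three points. By considering fixed points, we see that $\alpha$ conjugates $s\mapsto s+b$ to a translation and $s\mapsto as$ to a dilation. Thus $\alpha$ is a field automorphism of $\mathbb C$.

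Define $\Lambda(m_{ij})=(\alpha(m_{ij}))$. Then $\Gamma(\Lambda m)=(\alpha\times\alpha)\Gamma(m)$, so $Q'Tx\in\mathbb C^\times\Lambda(Qx)$.

*Step 3: orthogonality.* We claim that
$$\Lambda m\perp\Lambda n\text{ in }V^*\ \Longrightarrow\ m\perp n\text{ in }E.\tag{6}$$
We may assume $\|m\|=1$. Choose $z$ with $Qz=n$, and let $x$ be any norm-one element with $Qx=m$. An elementary functional of $E$ norms $x$, so $\|Q'Tx\|=\|Tx\|$ by (4). Hence $Q'Tx\perp Q'Tz$ implies $Tx\perp Tz$, and so $x\perp z$. Since $x$ was arbitrary, Lemma 3 gives $m\perp n$.

*Step 4: continuity.* Apply (4) to a norm-one lift of the identity matrix $I$. It shows that $I\in V^*$ is normed by multiples of both diagonal coordinate functionals. Taking convex combinations gives $I\perp e_{11}-tI$ in $V^*$ for $0\le t\le1$.

By (6), $I\perp e_{11}-\alpha^{-1}(t)I$ in $M_2$, that is, $\alpha^{-1}(t)\in[0,1]$. So the additive map $\alpha^{-1}$ is bounded on $[0,1]$, and hence fixes $\mathbb R$. Thus $\alpha$ is the identity or complex conjugation.

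By (6) and the Blanco–Turnšek theorem quoted in §1, $\Lambda^{-1}$ is a multiple of an isometry. (In the conjugate-linear case, first compose with the adjoint on $M_2$.) Rescaling $\Lambda$ finishes the proof. ∎

## 6. Proofs of Theorems A and B

**Step 1: one global phase.** Let $f,g$ be independent elementary functionals. Use Lemma 6 if they belong to different blocks, and Proposition 8 otherwise. We obtain unique $\kappa_{fg}\in\mathbb T$ and $\varepsilon_{fg}=\varepsilon_{gf}=\pm1$ with
$$\operatorname{sgn}\frac{f'(Tx)}{g'(Tx)}=\kappa_{fg}\left(\operatorname{sgn}\frac{f(x)}{g(x)}\right)^{\varepsilon_{fg}}\qquad\text{whenever }f(x)g(x)\ne0.$$

If $f,g,h$ are independent, their values can be prescribed freely. Multiplying these identities then gives $\varepsilon_{fg}=\varepsilon_{gh}=\varepsilon_{fh}$. If instead $h\in\operatorname{span}(f,g)\setminus\mathbb Cf$, choose an elementary $l$ outside this span, so that $\varepsilon_{fg}=\varepsilon_{fl}=\varepsilon_{fh}$. Hence $\varepsilon$ is constant.

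Replacing $X$ by its complex conjugate space leaves $\perp$ unchanged and reverses $\varepsilon$. So we may assume $\varepsilon=1$.

The functions $\omega_f(x)=\operatorname{sgn}(f'(Tx)/f(x))$, defined off $\ker f$, now have constant pairwise ratios. This is trivially true for dependent pairs too. Any three of these functions have a common point in their domains. So after multiplying the $f'$ by unimodular constants, we may assume that all the ratios equal $1$. There is therefore $\gamma:A\to\mathbb T$ such that
$$f'(Tx)\in(0,\infty)\,\gamma(x)f(x)\qquad\text{for all }x\in A\text{ and all elementary }f.\tag{7}$$

**Step 2: embedding $X$ in $M$.** Since $\varepsilon=1$, the map $\Lambda$ of each corner is linear. For elementary functionals of that corner,
$$f'=\mu_f\,f\circ\Lambda^{-1}\circ Q',\qquad \mu_f\in\mathbb T.$$
By (7), $\mu_f$ is constant on the corner.

Fix $y\in X$, and extend $(\xi,\eta)\mapsto f'_{\xi,\eta}(y)$ from unit vectors by positive homogeneity. The result is a sesquilinear form on each block. Indeed, in a block of dimension at least two, each instance of sesquilinearity involves only one corner. In a one-dimensional block it follows from $(\lambda f)'=\lambda f'$, which is a consequence of (7).

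We thus obtain a linear map $S:X\to M$ with
$$\langle (Sy)\xi,\eta\rangle=f'_{\xi,\eta}(y).$$
By (5), $S$ is an isometry, so $S(X)$ is closed.

**Step 3: $A\subset S(X)$.** Let $a\in A$ be positive of norm one, and put $h=\overline{\gamma(a)}\,S(Ta)/\|Ta\|$. By (7), $h$ is a positive contraction vanishing on $\ker a$. If $a\xi=\xi$ for a unit vector $\xi$ in a block, then (4) gives $\langle h\xi,\xi\rangle=1$, so $h\xi=\xi$.

Lemma 4 now gives $A\subset S(X)$. So $L=S^{-1}|_A$ is a linear isometry $A\to X$ with $f'(Lx)=f(x)$.

**Step 4: $L$ is onto.** Let $x\ne0$ and put $\tilde x=T^{-1}(Lx)$. By (4), the same elementary functionals norm $x$ and $\tilde x$. By (7), $f(x)\in(0,\infty)\gamma(\tilde x)f(\tilde x)$. Hence $N(x)$ and $N(\gamma(\tilde x)\tilde x)$ contain the same elementary functionals, and so they are equal. It follows that $R(x)=R(\tilde x)$, and therefore
$$R(Tx)=R(Lx).$$

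Suppose a norm-one functional $k\in X^*$ attains its norm. It norms some $Tx\neq0$, so it norms $Lx$ by (1). Thus $\|k\circ L\|=1$. Norm-attaining functionals are dense in $X^*$ by the Bishop–Phelps theorem, so $\|k\circ L\|=\|k\|$ for all $k\in X^*$. By Hahn–Banach, the closed subspace $L(A)$ equals $X$.

**Proof of Theorem A.** If $X$ was not conjugated in Step 1, then $L$ is the required isometry. Otherwise use $x\mapsto L(x^*)$.

For the last assertion, recall that every surjective linear isometry between C\*-algebras is a Jordan \*-isomorphism multiplied by a unitary multiplier [9, 14]. Conversely, Jordan \*-isomorphisms are isometric. ∎

**Proof of Theorem B.** Put $y=\overline{\gamma(x)}L^{-1}(Tx)$. By (7), $f(y)\in(0,\infty)f(x)$ for all elementary $f$.

The positive ratio is constant on each block. To see this, take two pairs $(\xi_0,\eta_0)$ and $(\xi_1,\eta_1)$ at which it is defined. For $t\in\mathbb C$ put $\xi_t=(1-t)\xi_0+t\xi_1$, and define $\eta_t$ similarly. The function
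$$t\mapsto\langle y\xi_t,\eta_{\bar t}\rangle/\langle x\xi_t,\eta_{\bar t}\rangle$$
is rational and positive off a finite set, so it is constant. Thus $\pi(y)\in(0,\infty)\pi(x)$ for every $\pi$. By (4), the same elementary functionals norm $x$ and $y$. Hence $y\approx x$.

For the converse, it suffices to show that $x\perp z$ depends only on the $\approx$-classes of $x$ and $z$. Let $x\neq0$. The set $\{f(z):f\in N(x)\}$ is a compact convex subset of the plane. It is the convex hull of its extreme points, and each of these is attained at an extreme point of $N(x)$. Thus
$$x\perp z\iff0\in\operatorname{conv}\{f(z):f\in N(x)\text{ elementary}\}.$$
Changing $x$ within its class leaves the index set unchanged. Changing $z$ within its class multiplies each value by a positive number. Neither affects the condition.

Finally, let $A$ be prime and suppose $\pi(y)=c_\pi\pi(x)$ with $c_\pi>0$ for all $\pi$. For real $t$, the element $b=x^*y-tx^*x$ is self-adjoint and is semidefinite in each irreducible representation. So $b_+Ab_-=0$, and hence $b_+=0$ or $b_-=0$. Since $t$ is arbitrary, $c_\pi$ is constant on $\{\pi:\pi(x)\ne0\}$. Thus $y\in(0,\infty)x$. ∎

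## 7. Strong orthogonality

Pure states $\rho$ correspond to lines $\mathbb C\xi$ in the blocks, with $\|\xi\|=1$. Put
$$|x|_\rho=\rho(xx^*)^{1/2}=\|x^*\xi\|,\qquad I_\rho=\{x:|x|_\rho=0\},\qquad R^s(x)=\{y:x\perp^sy\}.$$
Say that $x\neq0$ *peaks* at $\rho$ if $|x|_\rho=\|x\|$. By [13, Lemma 3.9],
$$R^s(x)=\bigcup\{I_\rho:x\text{ peaks at }\rho\}.\tag{8}$$
By (K), the closed right ideals $I_\rho$ are pairwise incomparable and $\operatorname{dist}(x,I_\rho)=|x|_\rho$. Since $\perp^s$ implies $\perp$,
$$I_\rho\subset R^s(x)\iff x\text{ peaks at }\rho.\tag{9}$$

**Lemma 9.** *A strong BJ isomorphism $T:A\to B$ induces a bijection $\theta$ between the pure states such that $T(I_\rho)=I_{\theta\rho}$. Moreover, $x$ peaks at $\rho$ if and only if $Tx$ peaks at $\theta\rho$.*

*Proof.* Define directed sets and $R^s(\mathcal F)$ as in §2, using $R^s$. By (9), it suffices to show that the $I_\rho$ are exactly the minimal sets of the form $R^s(\mathcal F)$ with $\mathcal F$ directed.

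Let $\Sigma(x)=\{\omega\ge0:\|\omega\|\le1,\ \omega(xx^*)=\|x\|^2\}$. This is a weak\*-compact face of the quasi-state space. Its extreme points are the pure states at which $x$ peaks. By (8) and (9),
$$R^s(z)\subset R^s(x)\iff\Sigma(z)\subset\Sigma(x).$$
So for directed $\mathcal F$, the face $\bigcap_{x\in\mathcal F}\Sigma(x)$ is nonempty and contains a pure state $\rho$. Then $I_\rho\subset R^s(\mathcal F)$.

Conversely, fix $\rho$. The set $\mathcal F=\{a\ge0:\|a\|=\rho(a)=1\}$ is directed, as one sees by taking midpoints. By (K), $\bigcap_{a\in\mathcal F}\Sigma(a)$ contains no pure state other than $\rho$, so it equals $\{\rho\}$. Compactness and (8) give $R^s(\mathcal F)=I_\rho$. Since the $I_\rho$ are incomparable, the claim follows. ∎

**Proof of Theorem C.** Maps of the stated form are clearly strong BJ isomorphisms. Conversely, let $T$ be a linear one.

Let $f=f_{\xi,\eta}$, and let $\rho$ be the state given by $\eta$. Any $x,\tilde x\in\mathcal F_f$ peak at $\rho$ and satisfy $x^*\eta=\xi=\tilde x^*\eta$. Hence $Tx-T\tilde x\in I_{\theta\rho}$, and
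$$\|Tx\|=|Tx|_{\theta\rho}=|T\tilde x|_{\theta\rho}=\|T\tilde x\|.$$
So $\|Tx\|$ has a constant value $\nu(f)$ on $\mathcal F_f$.

Given elementary $f$ and $g$, choose a finite-rank projection $e\in M$ fixing their vectors, and unitaries $v,w\in eMe$ with $f(v)=g(w)=1$. The operator $w^*v$ has a unit eigenvector $\zeta\in eH$ lying in a block, so $v\zeta=\lambda w\zeta$ with $|\lambda|=1$. Lift $v,w$ to $x,y\in A$ by (K). Both $x$ and $\lambda y$ belong to $\mathcal F_h$, where $h=f_{\zeta,v\zeta}$. Therefore $\nu(f)=\nu(g)$.

Every unit vector of $A$ lies in some $\mathcal F_f$, so $T$ is a positive multiple of an isometry. By [13, Theorem 3.2], an isometric linear strong BJ isomorphism between arbitrary C\*-algebras has the form $x\mapsto u\Psi(x)$. ∎

**Proof of Theorem D.** Let $T:A\to B$ be a strong BJ isomorphism. By (K), the lines of $\rho$ and $\tau$ are orthogonal if and only if some element of $I_\tau$ peaks at $\rho$. So $\theta$ preserves orthogonality in both directions.

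The blocks are the connected components of the non-orthogonality relation. Hence $\theta$ matches the blocks of $A$ and $B$ and preserves their dimensions. In particular, $T(A_2)=B_2$.

By Uhlhorn's theorem [18], a bijection of lines that preserves orthogonality in both directions is induced by a unitary or antiunitary $U$, provided the dimension is at least three. This is trivially true in dimension one. Use $m\mapsto UmU^{-1}$ or $m\mapsto Um^*U^{-1}$ accordingly on each such block. This gives a Jordan \*-isomorphism $\mathcal J$ between the products of the $B(H_\pi)$ over the blocks of dimension different from two.

Let $\sigma_A,\sigma_B$ be the representations on these blocks. Their kernels are $A_2$ and $B_2$. For positive $a\in A$ of norm one, Lemma 9 shows that the positive contraction
$$\mathcal J^{-1}\sigma_B\big(|(Ta)^*|/\|Ta\|\big)$$
has the same eigenspaces for $0$ and $1$ as $\sigma_A(a)$. Lemma 4 gives $\sigma_A(A)\subset\mathcal J^{-1}\sigma_B(B)$, and symmetry gives equality. This proves the last two assertions.

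Now let $J:A\to B$ be a Jordan \*-isomorphism, and use it to identify the pure states of $A$ and $B$. Define the *type* of $x\ne0$ to be the pair
$$\big(\{\rho:x\text{ peaks at }\rho\},\ \{\rho:x\in I_\rho\}\big).$$
By (8), strong orthogonality depends only on types. Each $x$ has the same type as $|x^*|$, and each positive $a\ne0$ has the same type as $Ja$. Let $C_a$ be the set of elements with the type of $a$. It suffices to prove $|C_a|=|C_{Ja}|$, because bijections between corresponding types, together with $0\mapsto0$, then form a strong BJ isomorphism.

A closed right ideal is the intersection of the $I_\rho$ containing it [6, 2.9.5], so $C_a\subset\overline{aA}$. Left multiplication by $a$ is injective on $\overline{aA}$, whence $|C_a|\le|aA|$. On the other hand, $C_a$ contains $\lambda av$ for all $\lambda\ne0$ and all unitaries $v$ of the unitization. So it has at least continuum cardinality and its span contains $aA$. Thus $|C_a|=|aA|$.

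Finally, put $D_a=\{ax+xa:x\in A\}$. Since $D_a\subset aA+(aA)^*$, we have $|D_a|\le|aA|$. If $ax+xa=0$, then $x$ commutes with $a^2$, hence with $a$, and so $ax=0$. Thus $ax+xa\mapsto ax$ is a well-defined surjection $D_a\to aA$. We conclude that $|C_a|=|D_a|$. Since $J(D_a)=D_{Ja}$, the proof is complete. ∎

## References

1. Lj. Arambašić, A. Guterman, B. Kuzma, R. Rajić, S. Zhilina, *What does Birkhoff–James orthogonality know about the norm?*, arXiv:2109.09414.
2. Lj. Arambašić, A. Guterman, B. Kuzma, R. Rajić, R. Tanaka, S. Zhilina, *Geometric nonlinear classification of Hilbert C\*-modules based on strong Birkhoff–James orthogonality*, RACSAM (2024).
3. Lj. Arambašić, R. Rajić, *A strong version of the Birkhoff–James orthogonality in Hilbert C\*-modules*, Ann. Funct. Anal. 5 (2014).
4. A. Blanco, A. Turnšek, *On maps that preserve orthogonality in normed spaces*, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006), 709–716.
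5. C. Ding, C.-K. Ng, *Ortho-sets and Gelfand spectra*, arXiv:2106.01697. (A precursor of the reconstruction step in Theorem D: it recovers the Jordan structure from pure states and closed one-sided ideals when there are no two-dimensional irreducible representations.)
6. J. Dixmier, *C\*-algebras*, North-Holland, 1977.
7. A. Guterman, B. Kuzma, S. Singla, S. Zhilina, *Birkhoff–James classification of norm's properties*, Adv. Oper. Theory 9 (2024), article 43.
8. D. Ilišević, A. Turnšek, *Nonlinear Birkhoff–James orthogonality preservers in smooth normed spaces*, J. Math. Anal. Appl. (2022).
9. R. V. Kadison, *Isometries of operator algebras*, Ann. of Math. 54 (1951), 325–338.
10. A. Koldobsky, *Operators preserving orthogonality are isometries*, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 835–837.
11. B. Kuzma, S. Singla, *Birkhoff–James classification of finite-dimensional C\*-algebras*, arXiv:2411.15273.
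12. B. Kuzma, S. Stefanović, *Isomorphisms of Birkhoff–James orthogonality on finite-dimensional C\*-algebra*, arXiv:2502.07913.
13. B. Kuzma, S. Stefanović, R. Tanaka, *On preservers of strong Birkhoff–James orthogonality between C\*-algebras*, arXiv:2510.24308.
14. A. L. T. Paterson, A. M. Sinclair, *Characterisation of isometries between C\*-algebras*, J. London Math. Soc. (2) 5 (1972), 755–761.
15. R. Tanaka, *Nonlinear equivalence of Banach spaces based on Birkhoff–James orthogonality, II*, J. Math. Anal. Appl. (2022).
16. R. Tanaka, *A Banach space theoretical characterization of abelian C\*-algebras*, Proc. Amer. Math. Soc. Ser. B (2023).
17. R. Tanaka, *Banach space theoretical construction of (primitive) spectra of C\*-algebras and the Naimark problem revisited*, arXiv:2504.05551.
18. U. Uhlhorn, *Representation of symmetry transformations in quantum mechanics*, Ark. Fysik 23 (1963), 307–340.
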